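\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Circular chromatic number of vertex-critical graphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and becomes $(k-1)$-colorable when any vertex is deleted. It has been known since the 1990s that such a graph has circular chromatic number less than $k$ if its girth exceeds $k$, and that its circular chromatic number is close to $k-1$ if its girth is large. Zhu asked for the least girth which forces the circular chromatic number below $k$.

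We prove that the answer is $k+1$. More generally, for all $k\ge5$ and $j\ge1$ we construct a $k$-vertex-critical graph of girth $j(k-1)+1$ whose circular chromatic number is $k-1+\frac1j$. It follows that for $k\ge5$ and $t\ge3$, the largest circular chromatic number of a $k$-vertex-critical graph of girth at least $t$ is exactly $k-1+1/\lceil\frac{t-1}{k-1}\rceil$.
\end{abstract}

\section{Introduction}

For a real number $r\ge2$, let $C^r=\mathbb R/r\Z$, with distance measured along the shorter arc. A \emph{circular $r$-coloring} of a graph $G$ is a map $f:V(G)\to C^r$ which places the two ends of each edge at distance at least $1$. The \emph{circular chromatic number} $\chi_c(G)$ is the least $r$ for which such a map exists. This parameter is due to Vince \cite{Vince}. It satisfies $\lceil\chi_c(G)\rceil=\chi(G)$, and much of its theory concerns the properties of $G$ which push $\chi_c(G)$ towards one end of the interval $(\chi(G)-1,\chi(G)]$; see the survey \cite{Zhu}.

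\begin{definition}
A graph $G$ is \emph{$k$-critical} if $\chi(G)=k$ and $\chi(G-v)=k-1$ for every vertex $v$.
\end{definition}

Thus criticality in this paper always refers to deletion of vertices. We comment on deletion of edges in Section~\ref{sec:remarks}.

Large girth alone does not separate $\chi_c$ from $\chi$: Steffen and Zhu \cite{SZ} showed that there are graphs of arbitrarily large girth with $\chi_c=\chi=k$. Criticality alone does not either, as $K_k$ shows. The two conditions together do. Guichard \cite{Guichard} proved that a $k$-chromatic graph has $\chi_c=k$ exactly when each of its proper colorings by $\Z_k$ has a \emph{tight cycle}, that is, a cycle along which the color increases by $1$ at every step. A $k$-critical graph has a coloring in which some color is used only once, and a tight cycle in this coloring has length $k$. Hence $k$-critical graphs of girth at least $k+1$ have $\chi_c<k$. Moreover, the circular chromatic number of $k$-critical graphs tends to $k-1$ as the girth tends to infinity \cite{SZ,Zhu}. The following question was raised in \cite{Zhu}.

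\begin{problem}\label{prob}
What is the least integer $g^*(k)$ such that every $k$-critical graph of girth at least $g^*(k)$ has circular chromatic number less than $k$?
\end{problem}

The argument above gives $4\le g^*(k)\le k+1$ for $k\ge3$. For even $k\ge4$, the $k$-chromatic Mycielski graph is critical and triangle-free, and it has circular chromatic number $k$ by a theorem of Simonyi and Tardos \cite{ST}. So $g^*(k)\ge5$ for these $k$. This settles the cases $k=3$ and $k=4$. We know of no earlier example of a critical graph of girth at least $5$ with $\chi_c=\chi$.

In this paper we answer Problem~\ref{prob}, and we determine the exact dependence of the circular chromatic number on the girth.

\begin{theorem}\label{thm:main}
For all integers $k\ge5$ and $j\ge1$, there is a $k$-critical graph $G$ of girth $j(k-1)+1$ with $\chi_c(G)=k-1+\frac1j$.
\end{theorem}

\begin{corollary}
For every $k\ge3$, $g^*(k)=k+1$.
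\end{corollary}

Together with the known upper bound, which we recall in Proposition~\ref{prop:upper}, the theorem also gives the following.

\begin{corollary}\label{cor:max}
For $k\ge5$ and $t\ge3$, the maximum of $\chi_c(G)$ over all $k$-critical graphs $G$ of girth at least $t$ is
$$k-1+\frac{1}{\lceil (t-1)/(k-1)\rceil}.$$
\end{corollary}

One usually obtains a critical graph by passing to a minimal $k$-chromatic subgraph. This gives no control over $\chi_c$, so we have to make every vertex critical by design. Our graph is covered by disjoint paths $P_1,\dots,P_m$. For each $x$ there is a $(k-1)$-coloring of $G-V(P_x)$ which does not extend to $P_x$, but does extend after any one vertex of $P_x$ is removed. The work lies in showing that a circular $r$-coloring with $r<k-1+\frac1j$ would have to follow one of these $m$ colorings along every edge outside $P_x$, and would then fail on $P_x$.

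Two classical ideas enter the construction. Powers of complete graphs were used to prescribe the colorings of a graph by Greenwell and Lov\'asz \cite{GL} and by M\"uller \cite{Muller}. Sparse random subgraphs of a blow-up are the standard way to raise the girth while keeping the colorings under control; see Bollob\'as and Sauer \cite{BS} and Ne\v set\v ril and Zhu \cite{NZ}. Apart from standard probabilistic estimates, the only result we use without proof is the next one. Here $K_n^m$ is the graph on $\{1,\dots,n\}^m$ in which two vertices are adjacent if they differ in every coordinate.

\begin{theorem}[\cite{GL}]\label{thm:GL}
For $n\ge3$, every proper coloring of $K_n^m$ with colors $1,\dots,n$ is a coordinate projection followed by a permutation of the colors.
\end{theorem}

\section{Some basic properties}

We start with an explicit form of the upper bound of \cite{Guichard,SZ}. The short proof is included for completeness.

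\begin{proposition}\label{prop:upper}
Assume $q\ge2$ and $j\ge1$. If $G$ has girth at least $(j-1)q+2$ and $G-v$ is $q$-colorable for some vertex $v$, then $\chi_c(G)\le q+\frac1j$.
\end{proposition}

\begin{proof}
Let $c$ be a proper coloring of $G-v$ with colors $0,\dots,q-1$, and put $c(v)=0$. Let $A$ be the set of neighbors of $v$ of color $0$. Form a digraph with an arc $(u,w)$ whenever $uw\in E(G)$ and $c(w)\equiv c(u)+1\pmod q$. A directed path from $A$ to $v$ has length divisible by $q$, and one more edge closes it to a cycle. So its length is at least $jq$.

Put $\epsilon=\frac1{jq}$ and $s(u)=\max\{0,\,1-\epsilon\operatorname{dist}(A,u)\}$, using directed distance. Then $s=1$ on $A$ and $s(v)=0$. Let $r=q(1+\epsilon)$ and $f=(1+\epsilon)c+s \pmod r$. The edges between $v$ and $A$ have their ends at distance $1$. For any other edge $uw$, choose $1\le i\le q-1$ with $i\equiv c(w)-c(u)$. Then $i(1+\epsilon)+s(w)-s(u)\ge1$: for $i=1$ we have $s(w)\ge s(u)-\epsilon$, and for $i\ge2$ we use $0\le s\le1$. The same holds with $u$ and $w$ exchanged, and the two quantities add up to $r$. Hence $f$ is a circular $r$-coloring.
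\end{proof}

From now on we fix $k\ge5$ and $j\ge1$, and we write
$$q=k-1\ge4,\qquad g=jq+1\ge5 .$$
The letter $r$ always denotes a real number with $q\le r<q+\frac1j$. The next definition says what it means for a circular coloring to follow an ordinary coloring.

\begin{definition}
Assume $f$ is a circular $r$-coloring of a graph $H$, $R\subseteq V(H)$, and $c:R\to\Z_q$ is a proper coloring of $H[R]$. A \emph{lift} of $(f,c)$ on $R$ assigns a real number $h(v,\ell)$ to every $v\in R$ and every integer $\ell\equiv c(v)\pmod q$, so that
\begin{itemize}
\item $h(v,\ell)\equiv f(v)\pmod r$ and $h(v,\ell+q)=h(v,\ell)+r$;
\item $h(v,\ell')\ge h(u,\ell)+1$ whenever $uv$ is an edge of $H[R]$ and $\ell<\ell'$.
\end{itemize}
We call $h(v,\ell)$ the \emph{height} of $v$ at \emph{level} $\ell$.
\end{definition}

The first condition implies that heights of adjacent vertices differ by at least $1$. So to verify the second it suffices to show $h(v,\ell')>h(u,\ell)-1$.

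A walk in $H[R]$ is \emph{ascending} if $c$ increases by $1$ at every step. If we follow such a walk through consecutive levels, then the height increases by at least $1$ at every step. A lift is \emph{flat} if every vertex of $R$ starts an ascending walk of length one, and any two heights at the same level differ by less than $2$.

\begin{lemma}\label{lem:flat}
If for all $u,v\in R$ with $c(u)=c(v)$ there is an ascending walk of length $2jq$ from $u$ to $v$, then every lift on $R$ is flat.
\end{lemma}

\begin{proof}
The walk gives $h(v,\ell)+2jr\ge h(u,\ell)+2jq$, and $2j(r-q)<2$.
\end{proof}

\begin{lemma}\label{lem:window}
Assume $h$ is a flat lift on $R$ and $z\in V(H)\setminus R$. Let $M$ be the set of colors which appear on no neighbor of $z$ in $R$, and assume $M\ne\Z_q$. Suppose that whenever $a,a+1\notin M$, there is an ascending walk of length $q-1$ or $jq-1$ from a neighbor of $z$ of color $a+1$ to a neighbor of $z$ of color $a$. Then for every real $p\equiv f(z)\pmod r$ there are integers $\lo(z,p)\le\hi(z,p)$ with the following properties.
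\begin{enumerate}
\item[(i)] The integers in $[\lo(z,p),\hi(z,p)]$ have residues in $M$, while $\lo(z,p)-1$ and $\hi(z,p)+1$ do not.
\item[(ii)] For each neighbor $u\in R$ of $z$, we have $h(u,\ell)\le p-1$ if $\ell<\lo(z,p)$, and $h(u,\ell)\ge p+1$ if $\ell>\hi(z,p)$.
\item[(iii)] Replacing $p$ by $p+r$ increases both integers by $q$.
\end{enumerate}
In particular, if $M$ consists of one color and $z$ receives this color, then $h$ extends to a lift on $R\cup\{z\}$.
\end{lemma}

\begin{proof}
Consider the levels whose residues are not in $M$. No neighbor of $z$ has a height in $(p-1,p+1)$. As $h$ is flat, each such level is either \emph{low}, meaning that all neighbors of $z$ at this level have height at most $p-1$, or \emph{high}, meaning that they all have height at least $p+1$. Both kinds occur. If $\ell$ is high, then an ascending walk produces a height at least $p+2$ at each larger level, so no larger level is low.

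Suppose $\ell$ is low and $\ell+1$ is high. The walk in the hypothesis has length $iq-1$ for some $i\le j$. It starts at level $\ell+1$ at height at least $p+1$, and ends at level $\ell+iq$ at height at most $p-1+ir$. Hence $ir\ge iq+1$, contrary to $r<q+\frac1j$.

So there is at least one integer strictly between the last low level and the first high level. Let $[\lo(z,p),\hi(z,p)]$ consist of these integers. Then (i)--(iii) hold. If $|M|=1$, then this interval is a single integer $\ell$, and we put $h(z,\ell+nq)=p+nr$ for $n\in\Z$.
\end{proof}

We call $[\lo(z,p),\hi(z,p)]$ the \emph{window} of $(z,p)$.

\section{The graph of types}

Let $m=40q(q+1)+2g$ and $[m]=\{1,\dots,m\}$.

\begin{definition}
A \emph{type} is a sequence $\tau=(\tau_1,\dots,\tau_m)$ of subsets of $\Z_q$, called \emph{lists}, of one of two kinds. In a \emph{plain} type every list has one element. In a \emph{flexible} type one list $\tau_x$ has two elements and all others have one; we call $x$ the \emph{index} of $\tau$. The graph $T$ has the types as vertices, with $\sigma$ adjacent to $\tau$ if $\sigma_x\cap\tau_x=\emptyset$ for all $x\in[m]$.
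\end{definition}

Let $T_x$ be the set of flexible types whose index is not $x$. Given a permutation $\pi$ of $\Z_q$, we put $c_{x,\pi}(\tau)=\pi(a)$ whenever $\tau_x=\{a\}$. This is a proper coloring of the types on which it is defined, and in particular of $T_x$.

\begin{lemma}\label{lem:walk}
Assume $x\in[m]$, $\sigma$ and $\tau$ are types, and $1\le s\le2g$. If $s=1$, assume also that $|\sigma_y|=|\tau_y|=1$ for all $y\ne x$. Let $a_1,\dots,a_s$ be colors such that consecutive ones are distinct, $a_1\notin\sigma_x$ and $a_s\notin\tau_x$. Then $T$ has a walk $\sigma,\rho^1,\dots,\rho^s,\tau$ with $\rho^i\in T_x$ and $\rho^i_x=\{a_i\}$ for all $i$.
\end{lemma}

\begin{proof}
Choose distinct coordinates $x_1,\dots,x_s$, different from $x$ and from the indices of $\sigma$ and $\tau$. Let $\rho^i_{x_i}$ consist of two colors outside $\sigma_{x_i}\cup\tau_{x_i}$. Choose all remaining lists greedily, as singletons disjoint from the lists of the two neighbors on the walk. At most three colors are excluded at each step, and $q\ge4$.
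\end{proof}

The main property of $T$ is the following.

\begin{lemma}\label{lem:types}
Let $f$ be a circular $r$-coloring of the subgraph of $T$ induced by the flexible types. Then there are $x\in[m]$ and a permutation $\pi$ of $\Z_q$ such that $(f,c_{x,\pi})$ has a lift on $T_x$.
\end{lemma}

We postpone the proof to Section~\ref{sec:types}.

\section{Construction of the graph}

Let $N$ be a large multiple of $4k$, and put $d=\lceil N^{1/(g-3/2)}\rceil$. All constants, including those hidden in asymptotic notation, depend only on $k$ and $j$. Each vertex $v$ constructed below has a type, and $v_x$ denotes the list of this type in coordinate $x$.

\begin{lemma}\label{lem:path}
There is a constant $C\ge1$ such that for each $x\in[m]$ there is a path $P_x$ of typed vertices with the following properties.
\begin{enumerate}
\item[(i)] The two ends have plain types, and the other vertices have flexible types of index $x$. Each flexible type of index $x$ occurs at least $N$ and at most $CN$ times.
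\item[(ii)] Consecutive vertices have disjoint lists in every coordinate other than $x$.
\item[(iii)] $P_x$ has no proper coloring from the lists $v_x$, but $P_x-w$ has one for every vertex $w$.
\item[(iv)] Each inner vertex $v$ has a neighbor $u$ on $P_x$ with $u_x=v_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\Z_q^{[m]\setminus\{x\}}$ as the vertex set of $K_q^{m-1}$. This graph is connected and not bipartite, so it has a closed walk $\phi^1,\dots,\phi^n,\phi^1$ of odd length $n$ through all its vertices. For distinct colors $a,b$, an \emph{$\{a,b\}$-block} is a path on $n$ vertices whose $i$th vertex has list $\{a,b\}$ in coordinate $x$ and agrees with $\phi^i$ elsewhere.

Fix a closed walk in the complete graph on $\Z_q$ which starts at $0$ and uses every edge. Traverse it $N$ times, take an $\{a,b\}$-block for each step $ab$, and join the blocks in this order into one path. Add a first and a last vertex, both with list $\{0\}$ in coordinate $x$, which agree elsewhere with $\phi^n$ and $\phi^1$ respectively. Then (i), (ii) and (iv) hold.

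Write the path as $w_0w_1\dots w_{L+1}$. As $n$ is odd, there are colors $a_0,\dots,a_L$ with $a_0=a_L=0$ such that $w_i$ has list $\{a_{i-1},a_i\}$ for $1\le i\le L$. A proper coloring must give $w_i$ the color $a_i$ for $0\le i\le L$, and it then fails at $w_{L+1}$. If $w_t$ is deleted, color $w_i$ with $a_i$ for $i<t$ and with $a_{i-1}$ for $i>t$. This proves (iii).
\end{proof}

Take $P_1,\dots,P_m$ disjoint. Their vertices will be all the vertices of $G$. For a flexible type $\tau$, let $V_\tau$ be the set of these vertices which have type $\tau$. We attach two families of small graphs to the paths. The new vertices they bring are called \emph{temporary}.

\medskip\noindent
{\bf Ears.} Let $w_1\dots w_t$ be a subpath of $P_x$, read in either direction, with $1\le t\le4$. Let $s=g-t$; for $t=2$ allow also $s=g-1$. For every sequence of colors $a_1,\dots,a_s$ with consecutive terms distinct, $a_1\notin(w_t)_x$ and $a_s\notin(w_1)_x$, attach an \emph{ear} $w_ty_1\dots y_sw_1$. The vertices $y_i$ are temporary, and their types are given by Lemma~\ref{lem:walk}. For $t=1$ the ear is a cycle.

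There is one exception. If $g=5$ and $t=4$, so that $q=4$ and $s=1$, we attach at most one ear to the subpath, shared by both directions. We do so exactly when $(w_2)_x\cup(w_3)_x$ has three elements and the fourth color lies in neither $(w_1)_x$ nor $(w_4)_x$. This fourth color is $a_1$.

\medskip\noindent
{\bf Patterns.} Let $z$ be a vertex of one of the paths, with flexible type $\sigma$. A \emph{pattern} at $z$ is a walk in $T$ which starts at $\sigma$, uses only flexible types, and either has length $1$ or is closed of length $g$. For every pattern, attach $d$ \emph{copies} at $z$. A copy is a pendant edge or a cycle of length $g$, respectively, whose vertices other than $z$ are temporary and have the types prescribed by the pattern.

\medskip
The resulting graph has $O(dN)$ edges and maximum degree $O(d)$. Its girth is $g$. Indeed, a cycle which contains exactly one ear has length at least $s+t\ge g$. A cycle which contains two or more ears has length at least $2(g-3)$, and this is at least $g$ when $g\ge6$. When $g=5$, a cycle of length $4$ would consist of two ears of length $2$ with the same ends, which the exception rules out.

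We now remove the temporary vertices one at a time. We treat those on ears first, and then proceed vertex by vertex, pattern by pattern and copy by copy. Let $u$ be the current temporary vertex, let $\tau$ be its type, and put $D=\lceil d\ln N\rceil$. Call $v\in V_\tau$ \emph{eligible} if, in the current graph, $v$ has degree at most $D-2$ and is at distance at least $g$ from $u$. Identify $u$ with an eligible vertex chosen uniformly at random.

This operation keeps the graph simple, of girth $g$ and of maximum degree at most $D$. There are $O(N/\ln N)$ vertices of degree greater than $D-2$. Since $u$ has degree at most $2$, there are $O(D^{g-2})=O(N/\ln N)$ vertices within distance $g-1$ of $u$. Hence, for any fixed $Y\subseteq V_\tau$ and any outcome of the earlier choices,
\begin{equation}\label{eq:prob}
\frac{|Y|-O(N/\ln N)}{CN}\ \le\ \Pr(u\text{ is identified with a vertex of }Y)\ \le\ \frac{2|Y|}{N}.
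\end{equation}

Let $G$ be the final graph, and let $B$ be its spanning subgraph formed by the edges of ears and copies. Thus $G=B\cup P_1\cup\dots\cup P_m$, and sending each vertex to its type is a homomorphism from $B$ to $T$.

\begin{lemma}\label{lem:critical}
For every vertex $w$, the graph $G-w$ is $q$-colorable.
\end{lemma}

\begin{proof}
Assume $w$ lies on $P_x$. Color each vertex $v\ne w$ from its list $v_x$, using Lemma~\ref{lem:path}(iii) on $P_x-w$. The ends of any edge outside $P_x$ have disjoint lists in coordinate $x$, so the coloring is proper.
\end{proof}

We next record what we need from the random choices. Put
$$\alpha=\frac1{4k},\qquad \delta=\frac12\Big(\frac{\alpha}{2C}\Big)^{g},\qquad N_1=\frac{N}{\sqrt{\ln N}},\qquad U_x=\bigcup_{\tau\in T_x}V_\tau .$$

\begin{definition}
Fix $x\in[m]$. A set $R\subseteq U_x$ is \emph{large} if $|R\cap V_\tau|\ge\alpha N$ for all $\tau\in T_x$. A vertex $z\in U_x$ is \emph{rich for $R$} if every pattern at $z$ which lies in $T_x$ has at least $\delta d$ copies whose vertices other than $z$ all belong to $R$.
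\end{definition}

A vertex which is rich for $R$ is rich for every superset of $R$.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $N\to\infty$, the following hold for all $x\in[m]$ and all adjacent flexible types $\sigma,\tau$.
\begin{enumerate}
\item[(a)] If $R\subseteq U_x$ is large, then fewer than $\alpha N$ vertices of $U_x$ are not rich for $R$.
\item[(b)] If $R\subsetneq U_x$ is large, then some vertex of $U_x\setminus R$ is rich for $R$.
\item[(c)] Let $X\subseteq V_\sigma$ and $Y\subseteq V_\tau$. If for each $z\in X$ at least $\delta d$ copies of the pattern $\sigma\tau$ at $z$ end in $Y$, then $|Y|\ge\min\{N_1,\ |X|\,d/\ln^2N\}$.
\item[(d)] If $X\subseteq V_\sigma$, $Y\subseteq V_\tau$, $|X|\ge (N\ln N)/d$ and $|Y|\ge N_1$, then $B$ has an edge between $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in \eqref{eq:prob} hold conditionally on all earlier choices. So they may be multiplied, and numbers of successful copies may be compared with binomial variables. Let the constant $K$ bound the number of patterns at a vertex, and put $\epsilon=\min\{\alpha,(10g)^{-2}\}$.

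(a) Fix a large set $R$. A copy at $z$ of a pattern in $T_x$ has all its other vertices in $R$ with probability at least $2\delta$. By the Chernoff bound, $z$ fails to be rich with probability at most $Ke^{-\delta d/4}$. So $\lceil\epsilon N\rceil$ given vertices all fail with probability $e^{-\Omega(dN)}$. There are $2^{O(N)}$ choices for $R$ and these vertices. This proves (a), even with $\epsilon$ in place of $\alpha$.

(b) Put $S=U_x\setminus R$ and $s=|S|$. By the preceding paragraph we may assume $1\le s<\epsilon N$. If $z\in S$ is not rich, then at least $d/2$ copies of some pattern at $z$ meet $S\setminus\{z\}$. For fixed $S$ and $z$ this has probability at most
$$K\,2^d\,(2gs/N)^{d/2}\le(10gs/N)^{d/2}\le(s/N)^{d/4}.$$
There are at most $(C'N/s)^s$ sets of size $s$, where $C'$ is a constant. Hence the probability that some such $S$ contains no rich vertex is at most $\sum_{s\ge1}(C'\epsilon^{d/4-1})^s=o(1)$.

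(c) Fix $X$ of size $s\ge1$ and $Y$ of size less than $\min\{N_1,sd/\ln^2N\}$. The hypothesis of (c) holds with probability at most $\big(2^d(2/\sqrt{\ln N})^{\delta d}\big)^s\le e^{-sd}$. The number of such pairs is at most $(CN+1)^{s+sd/\ln^2N}\le e^{sd/2}$. Now sum over $s$.

(d) For fixed $X$ and $Y$, there is no such edge with probability at most
$$\Big(1-\frac1{2C\sqrt{\ln N}}\Big)^{d|X|}\le\exp\Big(-\frac{N\sqrt{\ln N}}{2C}\Big),$$
and there are $2^{O(N)}$ choices for the pair.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix a large $N$ and a graph $G$ which satisfies Lemma~\ref{lem:random}. It has girth $g$. By Lemma~\ref{lem:critical} and Proposition~\ref{prop:upper}, $\chi_c(G)\le q+\frac1j$. It remains to prove the reverse inequality, for then $\chi(G)>q$, and $G$ is $k$-critical by Lemma~\ref{lem:critical}.

Assume to the contrary that $f$ is a circular $r$-coloring of $G$ with $q\le r<q+\frac1j$. In this section, lifts on sets of vertices and ascending walks are taken in the graph $B$.

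Divide $C^r$ into $2k$ equal half-open arcs. Each has length less than $\frac12$. For every flexible type $\tau$, choose a set $A_\tau\subseteq V_\tau$ of at least $2\alpha N$ vertices which $f$ maps into one arc. Let $F(\tau)$ be a median of their positions along this arc. Thus at least $\alpha N$ of them lie at or before $F(\tau)$, and at least $\alpha N$ lie at or after it.

Then $F$ is a circular $r$-coloring of the flexible types. Indeed, suppose $\sigma$ and $\tau$ are adjacent and $F(\tau)=F(\sigma)+e$ with $0\le e<1$. By Lemma~\ref{lem:random}(d), there is an edge $uv$ with $f(u)=F(\sigma)+a$ and $f(v)=F(\tau)-b$, where $0\le a,b<\frac12$. Its ends are at distance $|e-a-b|<1$, which is impossible.

Apply Lemma~\ref{lem:types} to $F$. We obtain $x$, $\pi$ and a lift of $(F,c_{x,\pi})$ on $T_x$. Define $c:U_x\to\Z_q$ by $c(v)=c_{x,\pi}(\tau)$ for $v\in V_\tau$.

\begin{claim}\label{claim:bulk}
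The pair $(f,c)$ has a flat lift on $U_x$.
\end{claim}

\begin{proof}
Call $R\subseteq U_x$ \emph{good} if it is large, all its vertices are rich for $R$, and $(f,c)$ has a lift on $R$.

First we find a good set. For $\tau\in T_x$ and $v\in A_\tau$, shift the heights of $\tau$ by less than $\frac12$ so that they become congruent to $f(v)$. This defines a lift on $A=\bigcup_{\tau\in T_x}A_\tau$. Starting from $A$, repeatedly delete a vertex which is not rich for the current set. If there were $\alpha N$ deletions, then the set remaining at that moment would be large and no deleted vertex would be rich for it, contrary to Lemma~\ref{lem:random}(a). So the process stops at a good set.

Next we show that every lift on a good set $R$ is flat. Let $u,v\in R$ have the same color. By Lemma~\ref{lem:walk}, there is an ascending walk $\rho^0,\dots,\rho^{2g-2}$ in $T_x$ from the type of $u$ to the type of $v$; note that $2g-2=2jq$. Let $X$ be the set of vertices reached from $u$ by a walk in $B[R]$ with types $\rho^0,\dots,\rho^{g-2}$. Let $Y$ be the set of vertices reached from $v$ by a walk in $B[R]$ with types $\rho^{2g-2},\dots,\rho^{g-1}$. All vertices of $R$ are rich, so repeated use of Lemma~\ref{lem:random}(c) gives
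$$|X|\ge\min\{N_1,(d/\ln^2N)^{g-2}\}\ge\frac{N\ln N}{d},\qquad |Y|\ge\min\{N_1,(d/\ln^2N)^{g-1}\}=N_1 .$$
Here we used $d^{g-1}\ge N^{1+1/(2g-3)}$. By Lemma~\ref{lem:random}(d) an edge of $B$ joins $X$ to $Y$. This gives an ascending walk of length $2jq$ from $u$ to $v$, and Lemma~\ref{lem:flat} applies.

Finally, let $R$ be a maximal good set, and suppose $R\ne U_x$. By Lemma~\ref{lem:random}(b), some $z\in U_x\setminus R$ is rich for $R$. Let $a,a+1\ne c(z)$. By Lemma~\ref{lem:walk}, there is a closed pattern at $z$ in $T_x$ whose other terms have colors $a+1,a+2,\dots,a+jq$. One of its copies lies in $R\cup\{z\}$. So the hypothesis of Lemma~\ref{lem:window} holds with $M=\{c(z)\}$, and the lift extends to $z$. Then $R\cup\{z\}$ is good, a contradiction.
\end{proof}

Let $h$ be this lift. We use it to color $P_x$ from its lists, which will contradict Lemma~\ref{lem:path}(iii).

Let $w$ be a vertex of $P_x$. No $B$-neighbor of $w$ in $U_x$ has a color in $\pi(w_x)$. The ears with $t=1$ show that all other colors occur, and they supply the walks required in Lemma~\ref{lem:window}. So that lemma applies to $w$ with $M=\pi(w_x)$.

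A \emph{node} is a pair $(w,p)$ with $w\in V(P_x)$ and $p\equiv f(w)\pmod r$. Every node has a window consisting of one or two integers. A sequence of nodes $\nu_i=(w_i,p_i)$, $1\le i\le t$, is \emph{rising} if $w_1\dots w_t$ is a walk in $P_x$ and $p_1<\dots<p_t$. In that case $p_{i+1}\ge p_i+1$ for each $i<t$.

\begin{claim}\label{claim:rising}
Every rising sequence satisfies $\hi(\nu_t)\ge\lo(\nu_1)+t-1$.
\end{claim}

\begin{proof}
Take a counterexample with $t$ minimum, so that $t\ge2$. Put $\ell=\lo(\nu_1)$ and $\ell'=\hi(\nu_t)\le\ell+t-2$. By Lemma~\ref{lem:window}, $w_1$ has $B$-neighbors at level $\ell-1$, and they have height at most $p_1-1$. Likewise $w_t$ has $B$-neighbors at level $\ell'+1$, and they have height at least $p_t+1\ge p_1+t$. We first restrict the possible values of $t$ and $\ell'$.

\medskip\noindent
{\bf Case 1.} $t=2$.

If $\ell'\le\ell-2$, then an ascending walk from a neighbor of $w_2$ gives a height at least $p_1+2$ at level $\ell-1$. This contradicts flatness. So $\ell'\in\{\ell-1,\ell\}$.

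\medskip\noindent
{\bf Case 2.} $t\ge3$.

For $1<i<t$, the minimality of $t$ gives
$$\hi(\nu_i)\ge\ell+i-1\qquad\text{and}\qquad\lo(\nu_i)\le\ell'-(t-i)\le\ell+i-2 .$$
Hence the window of $\nu_i$ is $\{\ell+i-2,\ell+i-1\}$, and $\ell'=\ell+t-2$. The windows of $\nu_{i-1}$ and $\nu_{i+1}$ contain $\ell+i-2$ and $\ell+i-1$ respectively, so they do not differ by a positive multiple of $q$. Thus $w_{i-1}\ne w_{i+1}$, and $w_1\dots w_t$ is a subpath of $P_x$. For $1<i<t$, the set $\pi((w_i)_x)$ consists of the residues of $\ell+i-2$ and $\ell+i-1$. If $t\ge5$, then the list of $w_3$ differs from those of both $w_2$ and $w_4$, contrary to Lemma~\ref{lem:path}(iv). So $t\le4$.

\medskip
Put $s=jq+\ell-1-\ell'$. In both cases, either $s=g-t$, or $t=2$ and $s=g-1$. The residue of $\ell'+1$ is not in $\pi((w_t)_x)$, and the residue of $\ell'+s\equiv\ell-1$ is not in $\pi((w_1)_x)$. So $B$ contains an ear $w_ty_1\dots y_sw_1$ with $y_i\in U_x$ and $c(y_i)\equiv\ell'+i$. This is also true in the exceptional case $g=5$, $t=4$: there the lists of $w_2$ and $w_3$ account for the residues $\ell,\ell+1,\ell+2$, and the residue we need is $\ell+3$.

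Following this ear we obtain
$$p_1+t+(s-1)\ \le\ h(y_1,\ell'+1)+(s-1)\ \le\ h(y_s,\ell-1+jq)\ \le\ p_1-1+jr .$$
So $jr\ge s+t\ge jq+1$, a contradiction.
\end{proof}

For a node $\nu$, let $\lambda(\nu)$ be the maximum of $\lo(\nu_1)+t-1$ over all rising sequences $\nu_1,\dots,\nu_t$ which end at $\nu$. By Claim~\ref{claim:rising}, this maximum exists and lies in the window of $\nu$. Also $\lambda(w,p+r)=\lambda(w,p)+q$. Hence $\kappa(w)=\pi^{-1}(\lambda(w,p)\bmod q)$ does not depend on $p$, and it belongs to $w_x$.

If $ww'$ is an edge of $P_x$, choose nodes $(w,p)$ and $(w',p')$ with $p<p'<p+r$. By the definition of $\lambda$,
$$\lambda(w,p)<\lambda(w',p')<\lambda(w,p+r)=\lambda(w,p)+q .$$
So $\kappa(w)\ne\kappa(w')$. Thus $\kappa$ properly colors $P_x$ from its lists, contrary to Lemma~\ref{lem:path}(iii). This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
For Corollary~\ref{cor:max}, put $j=\lceil(t-1)/q\rceil$. Then $(j-1)q+2\le t\le jq+1$, so Proposition~\ref{prop:upper} gives the upper bound and Theorem~\ref{thm:main} shows that it is attained.

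\section{Proof of Lemma~\ref{lem:types}}\label{sec:types}

We first extend $f$ to the plain types, which induce a copy of $K_q^m$, and then apply Theorem~\ref{thm:GL}. Call two points of $C^r$ \emph{far} if their distance is at least $1$. We use the following observation.

\begin{enumerate}
\item[$(*)$] If a point is far from both ends of an arc of length less than $2$, then it is far from every point of that arc.
\end{enumerate}

An \emph{enlargement} of a plain type $\phi$ is a flexible type obtained by adding one color to one list of $\phi$. There are $m(q-1)$ enlargements. A type adjacent to $\phi$ has at most $m+1$ entries in its lists altogether, so it is adjacent to all but at most $m+1$ of them.

\begin{claim}\label{claim:cluster}
For each plain type $\phi$, some arc of length less than $2$ contains the images of at least $2m+4$ enlargements of $\phi$.
\end{claim}

\begin{proof}
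Divide $C^r$ into $6(q+1)$ equal half-open arcs, each of length less than $\frac16$. Call an arc \emph{heavy} if it contains the images of at least $6q$ enlargements. The heavy arcs together account for at least $m(q-1)-36q(q+1)\ge2m+4$ enlargements.

We show that any two heavy arcs contain points which are not far. Suppose otherwise. There are only $q-1$ enlargements of each index, so we can choose three enlargements in each of the two arcs in such a way that all six have different indices. Let $p$ and $p'$ be the middle positions of the two triples. By assumption they are far.

Let $H$ be the complement of a cycle of length $2q-3$. Its independent sets have at most two vertices. For each vertex $v$, the two cycle edges at $v$ and a perfect matching of the remaining path cover $V(H)$ by $q-1$ independent sets. In this cover $v$ lies in two sets and every other vertex lies in one. In particular $\chi(H)=q-1$. Fix also a partition of $V(H)$ into independent sets $I_1,\dots,I_{q-1}$.

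We assign a type to each vertex of $H$. In each coordinate $y$ we take a cover of $V(H)$ by $q-1$ independent sets, label these sets bijectively with the colors outside $\phi_y$, and give each vertex the labels of the sets containing it. The covers are chosen as follows.
\begin{itemize}
\item For each $v\in V(H)$, reserve a separate coordinate, different from the six indices. There we use the cover in which $v$ lies twice.
\item In all other coordinates we use $I_1,\dots,I_{q-1}$. At the index of the $i$th member of either triple, we label $I_i$ with the color that was added to form this member.
\end{itemize}
This defines a homomorphism from $H$ to the flexible types. The type of each vertex is adjacent to at least two members of each triple, so by $(*)$ its position is far from both $p$ and $p'$.

Rotate the circle so that $p=0$. Then $p'$ and the positions of all vertices of $H$ lie in $[1,r-1]\subset[1,q)$. Rounding down gives a proper $(q-1)$-coloring of the graph obtained from $H$ by adding a universal vertex. That graph has chromatic number $q$, a contradiction.

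It follows that any two points in the union of the heavy arcs are at distance less than $\frac43$. Fix one such point as origin, and represent the others by real numbers in $(-\frac43,\frac43)$. Two representatives differ by less than $\frac83\le r-\frac43$, so they must in fact differ by less than $\frac43$. Hence the heavy arcs lie in one arc of length at most $\frac43$.
\end{proof}

Define $f(\phi)$ to be a median of the positions of the enlargements in the arc given by Claim~\ref{claim:cluster}. At least $m+2$ of them lie at or before $f(\phi)$, and at least $m+2$ lie at or after it. A flexible neighbor of $\phi$ is adjacent to an enlargement on each side, so by $(*)$ its position is far from $f(\phi)$. Now let $\psi$ be a plain neighbor of $\phi$. It too is adjacent to an enlargement of $\phi$ on each side, and we have just seen that $f(\psi)$ is far from the positions of all flexible neighbors of $\psi$. So $f(\psi)$ is far from $f(\phi)$. Thus $f$ is now a circular $r$-coloring of all of $T$.

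Let $o$ be the plain type with all lists equal to $\{0\}$. Rotate so that $f(o)=0$, and regard the values of $f$ as numbers in $[0,r)$. The set $Q$ of plain neighbors of $o$ induces $K_{q-1}^m$, and $\lfloor f\rfloor$ is a proper coloring of it with colors $1,\dots,q-1$. By Theorem~\ref{thm:GL}, there are $x$ and $\pi$, with $\pi(0)=0$, such that $\lfloor f\rfloor$ agrees with $c=c_{x,\pi}$ on $R_0=Q\cup\{o\}$. For $\phi\in R_0$ and $n\in\Z$, put
$$h(\phi,\lfloor f(\phi)\rfloor+nq)=f(\phi)+nr .$$
Heights increase strictly with the level, and $h$ is a flat lift on $R_0$.

To extend $h$ we need closed walks of length $q+1$. Let $\tau$ be any type with $|\tau_x|=1$, and let $a,a+1\ne c(\tau)$. Then there is a closed walk
\begin{equation}\label{eq:closed}
\tau,\ \phi^1,\dots,\phi^q,\ \tau
\end{equation}
in which each $\phi^i$ is plain, $c(\phi^i)=a+i$, and $\phi^i_y\ne\{0\}$ for all $y\ne x$. Indeed, in each coordinate $y\ne x$, first give $\phi^1$ and $\phi^q$ a nonzero color outside $\tau_y$, and then color the terms between them greedily with nonzero colors. There are at least three nonzero colors, so both steps are possible.

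Let $Z$ be the set of plain types $\tau$ with $\tau_x=\{0\}$. For $\tau\in Z\setminus\{o\}$, the term of color $0$ among $\phi^1,\dots,\phi^q$ is neither the first nor the last, and all the other terms lie in $Q$. We may therefore replace it by $o$. So Lemma~\ref{lem:window} extends $h$ from $R_0$ to $\tau$. As $Z$ is independent, these extensions together form a lift on $R_1=Q\cup Z$.

For $1\le\ell\le q-1$, the heights at level $\ell$ lie in $[\ell,\ell+1)$. Each type in $Z$ has neighbors at levels $-1$ and $1$, so the heights at level $0$ lie in $[q-r,1)$. Since $r<q+1$, the lift on $R_1$ is flat, and moreover
\begin{equation}\label{eq:three}
h(\phi,\ell)-h(\psi,\ell-1)<3\qquad\text{for all $\phi,\psi\in R_1$ at consecutive levels.}
\end{equation}

Finally, let $\tau\in T_x$. The types $\phi^i$ in \eqref{eq:closed} lie in $R_1$, so Lemma~\ref{lem:window} extends $h$ to $R_1\cup\{\tau\}$. We do this for each $\tau\in T_x$ separately. It remains to check the edges inside $T_x$.

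Let $\sigma,\tau\in T_x$ be adjacent, at levels $\ell<\ell'$. Start from a neighbor of $\sigma$ in $R_1$ at level $\ell+1$, and follow an ascending walk in $R_1$ up to level $\ell'$. There we reach a height at least $h(\sigma,\ell)+1$. On the other hand, $\tau$ has a neighbor in $R_1$ at level $\ell'-1$ whose height is at most $h(\tau,\ell')-1$. By \eqref{eq:three}, $h(\tau,\ell')>h(\sigma,\ell)-1$, which is what we need. Hence $h$ is a lift on $T_x$. This completes the proof of Lemma~\ref{lem:types}. \qed

\section{Questions and Remarks}\label{sec:remarks}

\subsection{Edge-critical graphs}

The upper bound in Proposition~\ref{prop:upper} uses only the deletion of a vertex. It therefore applies also when ``$k$-critical'' is taken to mean that every proper subgraph is $(k-1)$-colorable, as it is for example in \cite{NWZ}. Our construction does not give this stronger property. Every $k$-chromatic subgraph of $G$ is spanning, but passing to a minimal one may destroy the cycles of length $g$ on which the lower bound depends.

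\begin{problem}
For $k\ge5$, is there a graph of girth $k$ with $\chi_c=k$ all of whose proper subgraphs are $(k-1)$-colorable?
\end{problem}

\subsection{Small chromatic number}

The statement of Theorem~\ref{thm:main} holds for $k=3$, where the odd cycle $C_{2j+1}$ is an example. It holds for $k=4$ and $j=1$, where the Gr\"otzsch graph is an example. Our proof does not cover $k=4$ and $j\ge2$. For instance, the median argument in Section~\ref{sec:types} needs a neighbor of a plain type to be adjacent to well over half of its enlargements, and for $q=3$ it is adjacent to at most half.

\begin{problem}
For each $j\ge2$, is there a $4$-critical graph of girth $3j+1$ with circular chromatic number $3+\frac1j$?
\end{problem}

\end{document}
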